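\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tr}{\operatorname{tr}}

\title[$\Gamma$-convex free functions]{Matrix inequalities and the structure of $\Gamma$-convex free functions}
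\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A63, 46N10 (Primary); 46L07, 13J30, 90C22 (Secondary)}
\keywords{$\Gamma$-convexity, partial convexity, bilinear matrix inequality, Kraus theorem, butterfly realization, noncommutative polynomial}

\begin{document}

\begin{abstract}
For any tuple $\Gamma$ of free polynomials, a $\Gamma$-convex free function, with no regularity assumed, is the Schur complement of a single $\Gamma$-pencil at all points that $\Gamma$ sends to the interior of its matrix convex hull. If no nonconstant combination of the entries of $\Gamma$ is bounded below, then every globally $\Gamma$-convex function is a $\Gamma$-pencil plus the square of a $\Gamma$-pencil. A sum of squares certificate for $\Gamma$-convex polynomials also holds whenever the span of $\Gamma$ is closed under taking factors. For a suitable $\Gamma$ with neither property, $\Gamma$-convexity of polynomials is undecidable.
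\end{abstract}

\maketitle

\section{Introduction}

This article carries the structure theorems for convex \cite{HM}, partially convex \cite{HHLM} and $xy$-convex \cite{JKMMPb,BHM} free polynomials over to the general $\Gamma$-convexity of \cite{JKMMPa}, and from polynomials to arbitrary free functions. It also shows where such theorems stop.

A function that is convex on matrices of every size is governed by a \df{linear matrix inequality (LMI)}. In one variable this is the theorem of Kraus \cite{Kr}. In several freely noncommuting variables, convex polynomials are quadratic \cite{HM}, as are convex entire functions \cite{HPTV}. Locally, convex rational functions \cite{HMV} and locally bounded convex free functions \cite{PTD} are Schur complements of linear pencils. These formulas are called butterfly realizations.

Many design problems in systems engineering lead instead to a \df{bilinear matrix inequality (BMI)}, or to an inequality that is linear in only some of its variables. To each list $\Gamma$ of permitted terms, \cite{JKMMPa} attaches a notion of convexity; see also \cite{KMS}. The basic question is whether a $\Gamma$-convex function must come from a matrix inequality that involves only permitted terms. So far it has been treated one $\Gamma$ at a time. Balasubramanian, Hotwani and McCullough \cite{BHM} answer it for matrix polynomials in the two cases of $xy$-convexity and partial convexity.

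\subsection{Free polynomials and free functions}
Let $\cA=\C\langle x_1,\dots,x_g\rangle$, with the involution that fixes the $x_j$ and reverses products. The coefficient of a word $w$ in $p$ is $p_w$. Polynomials are evaluated on $\bS_n^g$, the $g$-tuples of hermitian $n\times n$ matrices, by $p(X)=\sum p_w\otimes w(X)$. A \df{free set} is a sequence $\Omega=(\Omega[n])_n$, $\Omega[n]\subseteq\bS_n^g$, that is closed under direct sums and unitary conjugation. A $d\times d$ \df{free function} on $\Omega$ assigns to each $X\in\Omega[n]$ a hermitian $f(X)\in M_d\otimes M_n$, and respects these two operations. No continuity or boundedness is assumed.

Identity tensor factors are suppressed, so that $V^*f(X)V$ means $(I_d\otimes V)^*f(X)(I_d\otimes V)$. The notation $T\succ0$ means that $T$ is positive and invertible. A \df{ball} is a free set of the form $\{X:\max_j\|X_j\|<\rho\}$. A \df{pencil} is an affine linear expression $M(w)=M_0+\sum_j M_jw_j$ with matrix or operator coefficients.

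\subsection{$\Gamma$-convexity}
Fix hermitian polynomials $\Gamma=(\gamma_1,\dots,\gamma_s)$, with $\gamma_j=x_j$ for $j\le g$, such that $1,\gamma_1,\dots,\gamma_s$ is a basis of a subspace $\cS\subseteq\cA$. A \df{$\Gamma$-pencil} is an expression $M(\Gamma(x))$, where $M$ is a pencil. A tuple $X$ and an isometry $V$ form a \df{$\Gamma$-pair} if $V^*\Gamma(X)V=\Gamma(V^*XV)$. A free function $f$ on $\Omega$ is \df{$\Gamma$-convex} if
\[
 f(V^*XV)\preceq V^*f(X)V
\]
for every $\Gamma$-pair with $X,\,V^*XV\in\Omega$.

The choice $\Gamma=x$ gives ordinary convexity. With two classes of variables, the span of $1,x_i,y_j,x_iy_j,y_jx_i$ gives \df{$xy$-convexity}, and the $\Gamma$-pencils are those of BMIs. The span of $1,a_i,x_j,a_i^2$ gives \df{$a^2$-convexity}, which is convexity in $x$ for each fixed $a$.

\subsubsection{Arbitrary functions}
Given $\Omega$, let
\[
 \cK=\{V^*\Gamma(X)V: X\in\Omega,\ V\text{ an isometry}\}
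\]
be the matrix convex hull of $\Gamma(\Omega)$. Let $\cU[n]$ be the interior of $\cK[n]$ in $\bS_n^s$, and put $\Omega^\circ=\{X\in\Omega:\Gamma(X)\in\cU\}$. The first result is a Kraus theorem for every $\Gamma$.

\begin{theorem}\label{t:kraus}
Let $f$ be a $d\times d$ free function on a free set $\Omega$, and let $w^0\in\cU[1]$. If $f$ is $\Gamma$-convex, then there are a Hilbert space $\cH$ and pencils $\ell,\Lambda,P$, with coefficients in $M_d$, $B(\C^d,\cH)$ and $B(\cH)$ respectively, such that $\ell$ and $P$ are hermitian, $\Lambda(w^0)=0$, $P(w^0)=I$, $P\succ0$ on $\cU$, and
\begin{equation}\label{e:butterfly}
 f(X)=G(\Gamma(X))\quad\text{for all }X\in\Omega^\circ,\qquad\text{where } G=\ell+\Lambda^*P^{-1}\Lambda .
\end{equation}
In particular, $f$ is real analytic on the interior of $\Omega^\circ$, and for $X\in\Omega^\circ$ the inequality $f(X)\preceq0$ is equivalent to
\[
 \begin{pmatrix}-\ell&\Lambda^*\\ \Lambda&P\end{pmatrix}(\Gamma(X))\succeq0 .
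\]
Conversely, every function of the form \eqref{e:butterfly} is $\Gamma$-convex on $\Omega^\circ$.
\end{theorem}

Call $\Gamma$ \df{indefinite} if no nonzero real combination of $\gamma_1,\dots,\gamma_s$ is bounded below on the set of all hermitian tuples. Suppose, for example, that each word occurring in $\Gamma$ contains some variable an odd number of times. Every combination then averages to zero over the sign changes of the variables. If it is bounded below, it is therefore bounded, and hence zero. This covers $xy$-convexity, the multi-affine words in any number of classes of variables, and $\Gamma=(x,x^3)$.

\begin{theorem}\label{t:global}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ is indefinite.
\item For each $d$, every $\Gamma$-convex $d\times d$ free function defined on all hermitian tuples has the form
\begin{equation}\label{e:sos}
 f=\lambda+\Lambda^*\Lambda,
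\end{equation}
where $\lambda$ is a hermitian $d\times d$ $\Gamma$-pencil and $\Lambda$ is an $sd\times d$ $\Gamma$-pencil.
\end{enumerate}
\end{theorem}

For $xy$-convex polynomials, the representation \eqref{e:sos} is \cite[Theorem~1.1]{BHM}. In the bilinear case Theorem~\ref{t:kraus} takes the following form.

\begin{corollary}\label{c:xy}
Let $\Omega$ be a free set of pairs $(X,Y)$ that contains $0$, is open at each level, and contains $(X,0)$ and $(0,Y)$ whenever it contains $(X,Y)$. Then every $xy$-convex free function on $\Omega$ has the form \eqref{e:butterfly} on all of $\Omega$. Thus its epigraph over $\Omega$ is described by one BMI with operator coefficients.
\end{corollary}

These three results are proved in Section~\ref{s:functions}. The method goes back to the separation theorem of Effros and Winkler \cite{EW}. Supporting pencils and their Schur complements were used by P\'alfia \cite{Pa} to lift operator concave functions from domains that are not matrix convex, and Lemma~\ref{l:support} adapts that idea. Butterfly realizations over $\Gamma$-convex hulls also appear in recent work of Pascoe \cite{Pas}, which builds on the local butterfly theorem for matrix convex functions. Here the only hypothesis is the inequality on $\Gamma$-pairs.

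\subsubsection{Polynomials and rational functions}
Theorem~\ref{t:kraus} says nothing about $a^2$-convexity, for which $\Omega^\circ$ is empty. A different argument handles a large class of such degenerate tuples. For words $l,r$, the polynomial
\[
 p_{[l,r]}=\sum_{c}p_{lcr}\,c
\]
is a \df{factor} of $p$. A subspace is \df{factor closed} if it contains the factors of its elements, and $\Gamma$ is called factor closed if $\cS$ is. Examples are all quadratic tuples, and the span of any finite set of words that contains the variables and is closed under reversal and passage to subwords. Following \cite{JKMMPa}, a polynomial $q$ is a \df{concomitant} if $V^*q(X)V=q(V^*XV)$ for every $\Gamma$-pair. A polynomial is called $\Gamma$-convex if it is $\Gamma$-convex on the set of all hermitian tuples.

\begin{theorem}\label{t:poly}
Suppose $\Gamma$ is factor closed. A hermitian $p\in M_d(\cA)$ is $\Gamma$-convex if and only if
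\[
 p=\lambda+\Lambda^*\Lambda,
\]
where $\lambda$ and $\Lambda$ are matrices of concomitants, $\lambda$ is hermitian, and $\deg\Lambda\le\deg p+\deg\Gamma$.
\end{theorem}

For $a^2$-convexity the concomitants are the polynomials that are affine in $x$. So Theorem~\ref{t:poly} contains the certificates of \cite{HHLM} and \cite[Theorem~1.2]{BHM}. For rational functions, the operator coefficients of Theorem~\ref{t:kraus} can be replaced by matrices.

\begin{theorem}\label{t:rational}
Suppose $\Gamma$ is factor closed, $\Gamma(0)=0$, and no nonzero real combination of the $\gamma_j$ is positive semidefinite throughout a ball. Let $f=c^*(I-\sum A_jx_j)^{-1}b$ be a hermitian rational function, with $A_j\in M_\kappa$ and $b,c\in M_{\kappa,d}$. Then $f$ is $\Gamma$-convex on some ball if and only if, near $0$,
\[
 f=\lambda+\Lambda^*P^{-1}\Lambda
\]
for $\Gamma$-pencils $\lambda,\Lambda,P$ with matrix coefficients, where $\lambda$ and $P$ are hermitian, $P(0)=I$, and $P$ has size at most $g\kappa$.
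\end{theorem}

The hypotheses hold for $xy$-convexity. Thus $xy$-convex rational functions are Schur complements of finite BMIs. Rational functions that are $a^2$-convex are described in \cite{JKMMPb}. Theorems~\ref{t:poly} and \ref{t:rational} are proved in Section~\ref{s:factor}.

Some hypothesis on $\Gamma$ is needed for an effective certificate. In the next statement all coefficients lie in $\mathbb Q(i)$.

\begin{theorem}\label{t:undecidable}
\mbox{}
\begin{enumerate}[(i)]
\item If $\Gamma$ is indefinite or factor closed, then $\Gamma$-convexity of polynomials is decidable.
\item There is a fixed $\Gamma$ for which $\Gamma$-convexity of scalar polynomials is undecidable.
\item There is a $\Gamma$ in three variables for which some $\Gamma$-convex polynomial is not of the form $\lambda+\Lambda^*\Lambda$ with $\lambda,\Lambda$ concomitants.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{s:undecidable}.

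\begin{remark}\rm
For polynomials in two classes of variables, separate convexity is equivalent to $xy$-convexity \cite[Proposition~1.3]{BHM}. This fails for three classes. Let $u_1=xy$, $u_2=yz$, $u_3=zx$, and
\[
 p=2\sum u_i^*u_i-\Big(\sum u_i\Big)^*\Big(\sum u_i\Big).
\]
The part of $p$ that is quadratic in $x$ is $(u_1-u_3)^*(u_1-u_3)$, and similarly for $y$ and $z$. So $p$ is separately convex. If \eqref{e:sos} held with multi-affine $\lambda$ and $\Lambda$, then $\Lambda$ would have degree two, and the matrix of coefficients of the words $u_i^*u_j$ would be positive semidefinite. That matrix has $1$ on the diagonal and $-1$ elsewhere, so it is not. By Theorem~\ref{t:global}, $p$ is not $\Gamma$-convex for the multi-affine $\Gamma$.
\end{remark}

\section{$\Gamma$-convex free functions}\label{s:functions}

Subsection~\ref{s:hull} records facts about the hull and about butterflies. Subsection~\ref{s:support} constructs a butterfly that lies below $f$ and touches it at a prescribed point. A limit of these gives Theorem~\ref{t:kraus} in Subsection~\ref{s:limit}, and the consequences are drawn in Subsection~\ref{s:conseq}.

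Subtracting constants from the $\gamma_j$ changes neither $\Gamma$-pairs nor $\Gamma$-pencils, so we take $w^0=0$.

\subsection{The hull}\label{s:hull}
The set $\cK$ is closed under direct sums and compressions, and hence is convex at each level. Choose $\varepsilon>0$ with $\pm\varepsilon e_j\in\cU[1]$ for all $j$. If $W\in\bS_n^s$ and $\|W_j\|\le\varepsilon/s$ for all $j$, then $W$ is the average of the tuples $(0,\dots,sW_j,\dots,0)$. Each of these is unitarily equivalent to a direct sum of points of $\cK[1]$. Thus
\begin{equation}\label{e:ball}
 \max_j\|W_j\|\le\varepsilon/s\quad\Longrightarrow\quad W\in\cK .
\end{equation}
Consequently $\cU=\{tW:W\in\cK,\ 0\le t<1\}$, and $\cU$ too is closed under direct sums and compressions. If a hermitian pencil $P$ with $P(0)=I$ is positive semidefinite on $\cK$, then
\begin{equation}\label{e:lower}
 P(tW)\succeq(1-t)I\qquad(W\in\cK,\ 0\le t<1).
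\end{equation}

Let $G=\ell+\Lambda^*P^{-1}\Lambda$, with $\ell$ and $P$ hermitian, and put $\xi=P^{-1}\Lambda$. Pencils commute with compressions. So, if $P(W)\succ0$ and $V$ is an isometry, expanding the right side gives
\begin{equation}\label{e:defect}
 V^*G(W)V-G(V^*WV)=R^*P(W)R,\qquad R=\xi(W)V-V\xi(V^*WV).
\end{equation}
Hence $G$ is matrix convex where $P\succ0$. This proves the converse statements in Theorems~\ref{t:kraus} and \ref{t:rational} and, with $P=I$, the $\Gamma$-convexity of \eqref{e:sos}.

\subsection{Supporting butterflies}\label{s:support}
Let $f$ be $\Gamma$-convex on $\Omega$, and put
\[
 \cE=\{(V^*\Gamma(X)V,\ V^*f(X)V): X\in\Omega,\ V\text{ an isometry}\}.
\]

\begin{lemma}\label{l:support}
For each $Z\in\Omega^\circ$ there are pencils $\ell,\Lambda,P$ with matrix coefficients such that $\ell,P$ are hermitian, $\Lambda(0)=0$, $P(0)=I$, $P\succeq0$ on $\cK$, and $G=\ell+\Lambda^*P^{-1}\Lambda$ satisfies
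\begin{enumerate}[(i)]
\item $G(W)\preceq Y$ whenever $(W,Y)\in\cE$ and $W\in\cU$;
\item $G(\Gamma(Z))=f(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ have size $n$. Put $N=dn^2$ and $\widehat Z=Z\otimes I_{dn}\in\Omega^\circ[N]$. With $(b_\alpha)$ an orthonormal basis of $\C^d\otimes\C^n$, let
\[
 v=n^{-1/2}\sum_\alpha b_\alpha\otimes e_\alpha\in(\C^d\otimes\C^n)\otimes\C^{dn}=\C^d\otimes\C^N .
\]
If $T\in M_d\otimes M_n$ and $(T\otimes I_{dn})v=0$, then $T=0$. Also $v=\sum_kBe_k\otimes e_k$ for a linear map $B:\C^N\to\C^d$ with $BB^*=I_d$.

Consider all triples
\[
 \big(C^*C,\ C^*\Gamma(X)C,\ \langle f(X)Cv,Cv\rangle\big),
\]
where $X\in\Omega[m]$, $m$ is arbitrary, and $C:\C^N\to\C^m$ is linear. Taking direct sums shows that they form a convex cone. Let $\varphi(S,W)$ be the infimum of the third coordinate over the triples whose first two coordinates are $(S,W)$. Then $\varphi$ is convex and positively homogeneous.

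The point $(I,\Gamma(\widehat Z))$ is interior to the domain of $\varphi$, because $S^{-1/2}WS^{-1/2}\in\cK[N]$ for all $(S,W)$ near it. If $C^*C=I$ and $C^*\Gamma(X)C=\Gamma(\widehat Z)$, then $(X,C)$ is a $\Gamma$-pair with $C^*XC=\widehat Z$. By $\Gamma$-convexity, therefore,
\[
 \varphi(I,\Gamma(\widehat Z))=\langle f(\widehat Z)v,v\rangle .
\]
A convex function that is finite at an interior point of its domain has a supporting affine function there. By homogeneity this function is linear. So there are hermitian $T_0,\dots,T_s\in M_N$ such that
\begin{equation}\label{e:HB}
 \langle f(X)Cv,Cv\rangle\ge\tr(T_0C^*C)+\sum_j\tr\big(T_jC^*\gamma_j(X)C\big)
\end{equation}
for all $X$ and $C$, with equality for $X=\widehat Z$ and $C=I$.

Put $c=\sum_ke_k\otimes Ce_k$, which is an arbitrary vector in $\C^N\otimes\C^m$. Then $Cv=(B\otimes I)c$ and $\tr(TC^*WC)=\langle(T^{\top}\otimes W)c,c\rangle$. Decompose $\C^N=\C^d\oplus\cH_Z$ so that $B=\begin{pmatrix}I&0\end{pmatrix}$, and write
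\[
 T_0^\top+\sum_jT_j^\top w_j=\begin{pmatrix}\ell(w)&\Lambda(w)^*\\ \Lambda(w)&-P(w)\end{pmatrix}.
\]
Inequality \eqref{e:HB} and its compressions say that
\begin{equation}\label{e:block}
 \begin{pmatrix}Y-\ell(W)&-\Lambda(W)^*\\-\Lambda(W)&P(W)\end{pmatrix}\succeq0\qquad\text{for all }(W,Y)\in\cE .
\end{equation}
At $(\Gamma(\widehat Z),f(\widehat Z))$ this matrix has a null vector whose first component is $v$.

In particular $P\succeq0$ on $\cK$. Suppose $P(0)y=0$. The affine function $\langle P(w)y,y\rangle$ is nonnegative near $0\in\R^s$ and vanishes at $0$, so it vanishes identically. Hence every coefficient of $P$ annihilates $y$. By \eqref{e:block}, $y^*\Lambda$ vanishes on $\cK[1]$, and so identically. We may therefore delete $\ker P(0)$ from $\cH_Z$ and rescale to get $P(0)=I$.

By \eqref{e:lower}, $P\succ0$ on $\cU$. Taking the Schur complement in \eqref{e:block} gives (i). The null vector gives $\big(f(\widehat Z)-G(\Gamma(\widehat Z))\big)v=0$, which is (ii). Finally, replacing $\Lambda$ by $\Lambda-P\Lambda(0)$ changes $\Lambda^*P^{-1}\Lambda$ by a hermitian pencil, which can be absorbed in $\ell$.
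\end{proof}

\subsection{Proof of Theorem~\ref{t:kraus}}\label{s:limit}
We may assume that $\Omega^\circ$ contains a point $Z_0$. For each finite set $F$ with $Z_0\in F\subseteq\Omega^\circ$, apply Lemma~\ref{l:support} to the direct sum of the elements of $F$. This gives $G_F=\ell+\Lambda^*P^{-1}\Lambda$, on a space $\cH_F$, with $G_F\circ\Gamma=f$ on $F$. We claim that the coefficients $\ell_j,\Lambda_j,P_j$ are bounded independently of $F$.

Since $P(\pm\varepsilon e_j)\succeq0$, we have $\|P_j\|\le1/\varepsilon$ and $P(\pm\varepsilon e_j)\preceq2I$. Next, write $\Gamma(Z_0)=tW$ with $W\in\cU$ and $0<t<1$, and fix $Y$ with $(W,Y)\in\cE$. Convexity of $G_F$ gives
\[
 f(Z_0)=G_F(tW)\preceq tY+(1-t)\,\ell_0\otimes I,
\]
which bounds $\ell_0$ from below. Fix also $Y_j^\pm$ with $(\pm\varepsilon e_j,Y_j^\pm)\in\cE$. Then
\[
 \ell_0\pm\varepsilon\ell_j+\tfrac12\varepsilon^2\Lambda_j^*\Lambda_j\preceq G_F(\pm\varepsilon e_j)\preceq Y_j^\pm .
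\]
The sum of these two inequalities bounds $\ell_0$ and $\Lambda_j$. Taken separately, they then bound $\ell_j$. This proves the claim.

Choose an ultrafilter on the collection of sets $F$ that contains $\{F:Z\in F\}$ for each $Z\in\Omega^\circ$. Let $\cH$ be the Hilbert space ultraproduct of the $\cH_F$, and let $\ell,\Lambda,P$ be the pencils induced by the bounded families of coefficients. For a fixed $W\in\cU$, the lower bound \eqref{e:lower} does not depend on $F$. So $P(W)\succ0$, and $P(W)^{-1}$ is induced by the inverses on the $\cH_F$. It follows that $G(W)=\lim_FG_F(W)$. For $W=\Gamma(Z)$ with $Z\in\Omega^\circ$, this limit is $f(Z)$. \qed

\subsection{Consequences}\label{s:conseq}
\begin{proof}[Proof of Theorem~\ref{t:global}]
Let $\Omega$ consist of all tuples. If $\Gamma$ is indefinite, then the convex set $\cK[1]$ lies in no half-space, so it equals $\R^s$. By \eqref{e:ball}, $\cU$ consists of all tuples, and $\Omega^\circ=\Omega$. The pencil $P$ in Theorem~\ref{t:kraus} is positive on all of $\R^s$, so $P=I$. The ranges of $\Lambda_1,\dots,\Lambda_s$ span a space of dimension at most $sd$. This proves \eqref{e:sos}.

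Conversely, suppose a nonzero combination $\gamma$ satisfies $\gamma\succeq-c$ everywhere. By \eqref{e:defect}, $(1+c+\gamma)^{-1}$ is $\Gamma$-convex. It is bounded and not constant, so it is not a polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:xy}]
Suppose a real combination $\gamma$ of the $\gamma_j$ is positive semidefinite on $\Omega$. The sum of the four values $\gamma(\pm X,\pm Y)$ is zero. So $\gamma$ vanishes near $0$ at every level, and $\gamma=0$. Hence $0\in\cU[1]$.

Since $\Omega$ is open, each of its points is $(tX,tY)$ for some $(X,Y)\in\Omega$ and $0<t<1$. Moreover,
\[
 \Gamma(tX,tY)=t^2\Gamma(X,Y)+t(1-t)\Gamma(X,0)+t(1-t)\Gamma(0,Y)+(1-t)^2\cdot0 .
\]
This is a convex combination of points of $\cK$ that gives positive weight to an interior point. So $\Omega^\circ=\Omega$, and Theorem~\ref{t:kraus} applies.
\end{proof}

\section{Factor closed tuples}\label{s:factor}

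Throughout this section $\Gamma$ is factor closed. Subsection~\ref{s:exc} describes the $\Gamma$-pairs, and Subsection~\ref{s:hess} introduces a Hessian. Subsection~\ref{s:deg} proves the analog of the fact that convex polynomials have low degree. Theorems~\ref{t:poly} and \ref{t:rational} are proved in Subsections~\ref{s:polyproof} and \ref{s:ratproof}.

Let $\cG\subseteq\cA$ be the space of concomitants. It contains $\cS$ and is closed under the involution. Let $\cM\subseteq\cG$ consist of those $m$ for which $m(X)V=Vm(V^*XV)$ for every $\Gamma$-pair. Then
\begin{equation}\label{e:module}
 1\in\cM,\qquad\cG\cM\subseteq\cG,\qquad\cM^*\cG\subseteq\cG .
\end{equation}
If $\Lambda$ is a matrix of concomitants and $Z=V^*XV$, then for every $\Gamma$-pair
\begin{equation}\label{e:square}
 V^*(\Lambda^*\Lambda)(X)V-(\Lambda^*\Lambda)(Z)=V^*\Lambda(X)^*(I-VV^*)\Lambda(X)V .
\end{equation}
This proves the easy implication in Theorem~\ref{t:poly}. It also shows that if $\Lambda^*\Lambda$ has entries in $\cG$, then $\Lambda$ has entries in $\cM$.

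\subsection{An alternate description of $\Gamma$-pairs}\label{s:exc}
Let $H$ and $K$ be finite-dimensional Hilbert spaces. Let $\beta_j:H\to K$ be linear, and let $\delta_j$ be hermitian on $K$. Define linear maps $\theta$ and $\eta$ on $\cA$ by
\[
 \theta(1)=0,\quad\theta(ux_j)=u(\delta)\beta_j;\qquad
 \eta(1)=\eta(x_j)=0,\quad\eta(x_iux_j)=\beta_i^*u(\delta)\beta_j ,
\]
where $u$ is a word. Call $(\beta,\delta)$ \df{admissible} if $\eta(\cS)=0$. Given a hermitian tuple $Z$ on $H$, let
\[
 X_j=\begin{pmatrix}Z_j&\beta_j^*\\ \beta_j&\delta_j\end{pmatrix},
\]
and let $V$ be the inclusion of $H$ in $H\oplus K$. Expand $V^*w(X)V$ as a sum over paths, and sort the paths by their leftmost excursion into $K$. This is the familiar recursion for Boolean cumulants \cite{SW}, and it gives
\begin{equation}\label{e:exc}
 V^*q(X)V-q(Z)=\sum_{l,r}l(Z)\,\eta(q_{[l,r]})\,V^*r(X)V\qquad(q\in\cA).
\end{equation}

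\begin{lemma}\label{l:pairs}
$(X,V)$ is a $\Gamma$-pair if and only if $(\beta,\delta)$ is admissible.
\end{lemma}

\begin{proof}
If $\eta(\cS)=0$, then \eqref{e:exc} vanishes for $q\in\cS$, since $\cS$ is factor closed. Conversely, suppose it vanishes for all $q\in\cS$. The term with $l=r=1$ is $\eta(q)$. The other terms involve elements of $\cS$ of lower degree. So $\eta(q)=0$ by induction on the degree.
\end{proof}

\subsection{The Hessian}\label{s:hess}
Given $(\beta,\delta)$ and vectors $h_r\in\C^d\otimes H$ indexed by words, put
\[
 \fh(p)=\sum_{l,r}\big\langle\eta(p_{[l^*,r]})h_r,\,h_l\big\rangle\qquad(p\in M_d(\cA)),
\]
where $\eta$ is applied to each entry. Only words of length at most $\deg p$ contribute. The next lemma is a version of the border vector argument of \cite{HM,HHLM,BHM}.

\begin{lemma}\label{l:hess}
If $p$ is $\Gamma$-convex, then $\fh(p)\ge0$ for every admissible $(\beta,\delta)$ and every family $(h_r)$.
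\end{lemma}

\begin{proof}
Choose $Z'\in\bS_n^g$ and $e\in\C^n$ such that the vectors $r(Z')e$, for $|r|\le\deg p$, are linearly independent \cite[Proposition~2.5]{BHM}. Let $Z=I_d\otimes Z'$ and $v=\sum_ke_k\otimes(e_k\otimes e)$. By independence there is a linear map $T:\C^d\otimes\C^n\to H$ such that $(I_d\otimes Tr(Z))v=h_r$ for $|r|\le\deg p$.

For real $t$, the data $(t\beta T,\delta)$ are admissible, with $t^2T^*\eta T$ in place of $\eta$. They give a $\Gamma$-pair $(X_t,V)$ over $Z$. By \eqref{e:exc},
\[
 0\le t^{-2}\big\langle(V^*p(X_t)V-p(Z))v,v\big\rangle\longrightarrow\fh(p)\qquad(t\to0).\qedhere
\]
\end{proof}

If $q\in\cG$ is hermitian, the lemma applies to both $q$ and $-q$. Together with \eqref{e:exc}, this shows that
\begin{equation}\label{e:G}
 \cG=\{q:\ \eta(q_{[l,r]})=0\text{ for all words $l,r$ and all admissible }(\beta,\delta)\}.
\end{equation}
In particular, $\cG$ is factor closed.

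\subsection{A degree bound}\label{s:deg}
The linear functionals on $\cA$ form a $*$-algebra under
\[
 (\phi\psi)(w)=\sum_{w=uv}\phi(u)\psi(v),\qquad\phi^*(w)=\overline{\phi(w^*)}.
\]
Since $\cG$ is factor closed and $*$-closed, its annihilator $J$ is a $*$-closed two-sided ideal. Elements of $J$ vanish at $1$, so $J^k$ annihilates the polynomials of degree less than $k$. By \eqref{e:G}, the matrix entries of an admissible $\eta$ belong to $J$. Functionals act on matrices entry by entry.

\begin{proposition}\label{p:J2}
If $p$ satisfies the conclusion of Lemma~\ref{l:hess}, then $J^2$ annihilates $p$.
\end{proposition}

\begin{proof}
We first show that, for any functional $\phi$,
\begin{equation}\label{e:double}
 (\phi^*J\phi)(p)=0\quad\Longrightarrow\quad(\phi^*J)(p)=0 .
\end{equation}
Put $q=\sum_l\overline{\phi(l)}\,p_{[l^*,1]}$, so that $(\phi^*\psi)(p)=\psi(q)$ for all $\psi$. Fix an admissible $(\beta,\delta)$. As a function of the family $(h_r)$, the Hessian $\fh(p)$ is a positive semidefinite form. By hypothesis it vanishes at $h_r=\phi(r)y$, for every $y\in\C^d\otimes H$. By the Cauchy--Schwarz inequality, this family is orthogonal to all families. Pairing it with a family supported at a single word $r$ gives $\eta(q_{[1,r]})=0$.

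Because $J$ is an ideal, the hypothesis of \eqref{e:double} persists when $\phi^*$ is multiplied on the right by the functional that extracts the coefficient of a word $l$. This replaces $q$ by $q_{[l,1]}$. So $\eta(q_{[l,r]})=0$ for all $l,r$. By \eqref{e:G}, $q\in M_d(\cG)$, which proves \eqref{e:double}.

Now suppose $J^2(p)\ne0$, and let $k\ge2$ be maximal with $J^k(p)\ne0$. Some $\phi\in J^{k-1}$ has $(\phi^*J)(p)\ne0$. By \eqref{e:double}, $J^{2k-1}(p)\ne0$. Since $2k-1>k$, this is a contradiction.
\end{proof}

\begin{lemma}\label{l:wedge}
If $J^2$ annihilates $q\in\cA$, then $q$ is a sum of an element of $\cG$ and finitely many products $ax_ib$ with $a,b\in\cG$ and $\deg a+\deg b<\deg q$.
\end{lemma}

\begin{proof}
The ideal $J^2$ annihilates $\cG$. It also annihilates each $ax_ib$, because any cut of this product leaves a factor of $a$ on the left or a factor of $b$ on the right.

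Order words by length and then lexicographically. Let $\mathcal B$ be the set of leading words of nonzero elements of $\cG$. For a word $u\notin\mathcal B$, let $\phi_u$ extract the coefficient of $u$ from the normal form modulo $\cG$. Then $\phi_u\in J$, $\phi_u(u)=1$, and $\phi_u$ vanishes on the words below $u$.

Let $w$ be the leading word of $q$. If $w=uv$ with $u,v\notin\mathcal B$, then $(\phi_u\phi_v)(q)=q_w\ne0$, which is excluded. So either $w\in\mathcal B$, or $w=ux_iv$ with $u,v\in\mathcal B$; for the latter, take $ux_i$ to be the shortest prefix of $w$ outside $\mathcal B$. Subtracting a suitable element of $\cG$, or a suitable product $ax_ib$, lowers the leading word. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:poly}}\label{s:polyproof}
Let $p$ be hermitian of degree $\nu$, and assume only that it satisfies the conclusion of Lemma~\ref{l:hess}. As in \cite{H,M}, we argue by separation. The point is to realize the separating functional as a Hessian.

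Put $D=\nu+\deg\Gamma$. A subscript $\le D$ indicates a degree bound. Let
\[
 E=\cG_{\le D}^{1\times d},\qquad E_0=\cM_{\le D}^{1\times d}.
\]
Choose a linear projection $\pi$ of $\cA_{\le D}^{1\times d}$ onto $E_0$ that does not raise degrees. Put $\pi'=1-\pi$ and $K=\pi'E$, so that $E=E_0\oplus K$.

\smallskip\noindent\emph{Step 1: separation.}
Work in the hermitian part of $M_d(\cA_{\le2D+1})$, modulo the matrices with entries in $\cG$. Let $\cC$ be the cone of sums $\sum a_k^*a_k$ with $a_k\in K$. By the remark after \eqref{e:square}, such a sum is zero in the quotient only if every $a_k$ is zero. So $\cC$ is the image of a positive semidefinite cone under a linear map whose kernel meets that cone only at $0$. Hence $\cC$ is closed and contains no line.

If $p\in\cC$, we are done. Otherwise there is a hermitian linear functional $\cL$ on $M_d(\cA_{\le2D+1})$ such that
\[
 \cL\big(M_d(\cG_{\le 2D+1})\big)=0,\qquad\cL(a^*a)>0\ \ (0\ne a\in K),\qquad\cL(p)<0 .
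\]

\smallskip\noindent\emph{Step 2: the data $(\beta,\delta)$.}
Give $K$ the inner product $\langle a,b\rangle=\cL(b^*a)$, and give $E_0$ any inner product. For a row $y$ of degree at most $D+1$, define $[y]\in K$ by $\langle[y],b\rangle=\cL(b^*y)$ for all $b\in K$. By \eqref{e:module}, $[a]=\pi'a$ for $a\in E$. Define
\[
 \delta_ia=[x_ia]\quad(a\in K),\qquad\beta_im=[x_im]\quad(m\in E_0).
\]
Each $\delta_i$ is hermitian. Let $\theta$ and $\eta$ be the associated maps.

Define a linear map $\Theta:\cA_{\le D}^{1\times d}\to K$ by letting $\Theta$ vanish on constant rows and setting
\[
 \Theta(x_iy)=\delta_i\Theta(y)+\beta_i\pi(y).
\]
We claim that
\begin{equation}\label{e:Theta}
 \Theta(a)=\pi'a\qquad(a\in E).
\end{equation}
Write $a=a(0)+\sum x_ia_i$. The rows $a_i$ lie in $E$, since $\cG$ is factor closed. By induction on the degree, $\Theta(a)=\sum[x_i(\pi'a_i+\pi a_i)]=[a]=\pi'a$.

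In particular, $\Theta$ vanishes on $E_0$. Iterating the recursion therefore gives
\begin{equation}\label{e:iterate}
 \Theta(qm)=\sum_r\theta(q_{[1,r]})\,\pi(rm)\qquad(q\in\cA,\ m\in E_0,\ \deg q+\deg m\le D).
\end{equation}

\smallskip\noindent\emph{Step 3: admissibility.}
For $q\in\cG$ and $m\in E_0$ with $\deg q+\deg m\le D$, consider the row of polynomials
\[
 z(q,m)=\sum_ix_i\cdot\big(\theta(q_{[x_i,1]})\,m\big).
\]
We claim that its entries lie in $\cG$. Apply \eqref{e:iterate} to $q_{[x_i,1]}$, multiply by $x_i$, and sum over $i$. Since $q_{[x_i,1]}m\in E$, equation \eqref{e:Theta} turns the result into
\[
 (q-q(0))\,m-\sum_ix_i\,\pi(q_{[x_i,1]}m)=z(q,m)+\sum_{r\ne1}z\big(q_{[1,r]},\pi(rm)\big).
\]
The left side has entries in $\cG$ by \eqref{e:module}. So does the last sum, by induction on $\deg q$. This proves the claim.

Now restrict $\beta$ to $H=\cM_{\le\nu}^{1\times d}$. For $q\in\cS$ and $m,m'\in H$,
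\[
 \langle\eta(q)m,m'\rangle=\sum_i\big\langle\theta(q_{[x_i,1]})m,\,[x_im']\big\rangle=\cL\big(m'^*z(q,m)\big)=0,
\]
by the claim and \eqref{e:module}. So the restricted data are admissible. By \eqref{e:G}, the corresponding $\eta$ vanishes on $\cG$.

\smallskip\noindent\emph{Step 4: the Hessian agrees with $\cL$ at $p$.}
For $|r|\le\nu$, put $h_r=\sum_ke_k\otimes\pi(r\,e_k^\top)\in\C^d\otimes H$. Both $\fh$ and $\cL$ vanish on $M_d(\cG_{\le\nu})$.

Let $a,b\in E$ with $\deg a+\deg b<\nu$. The number $\fh(a^*x_ib)$ is a sum over the ways of cutting out a middle segment of $a^*x_ib$ and applying $\eta$ to it. Segments lying within $a^*$ or within $b$ contribute nothing, because $\eta$ vanishes on the factors of the entries of $a^*$ and $b$. In the remaining segments, the displayed $x_i$ is an interior letter, the first letter, or the last letter. By \eqref{e:iterate}, applied with constant rows $m$, these three cases give
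\[
 \fh(a^*x_ib)=\langle\delta_i\Theta(b),\Theta(a)\rangle+\langle\Theta(b),\beta_i\pi a\rangle+\langle\beta_i\pi b,\Theta(a)\rangle .
\]
By \eqref{e:Theta}, the right side equals
\[
 \cL\big((\pi'a)^*x_i\,\pi'b+(\pi a)^*x_i\,\pi'b+(\pi'a)^*x_i\,\pi b\big).
\]
The missing term $(\pi a)^*x_i\,\pi b$ has entries in $\cG$, by \eqref{e:module}. Hence $\fh(a^*x_ib)=\cL(a^*x_ib)$.

By Proposition~\ref{p:J2} and Lemma~\ref{l:wedge}, $p$ is a sum of such products and an element of $M_d(\cG_{\le\nu})$. So $\fh(p)=\cL(p)<0$, contrary to our assumption. \qed

\subsection{Proof of Theorem~\ref{t:rational}}\label{s:ratproof}
Let $\Omega$ be a ball on which $I-\sum A_j\otimes X_j$ is invertible and $f$ is $\Gamma$-convex. The hypothesis on $\Gamma$ gives $0\in\cU[1]$. By \eqref{e:ball}, Theorem~\ref{t:kraus} applies on a smaller ball $\Omega'$, of radius $\rho$. Write $\lambda,\Lambda,P$ for the resulting $\Gamma$-pencils, and $\xi=P^{-1}\Lambda$. After decreasing $\rho$, we may assume that the Neumann series of $\xi$ converges absolutely on $\Omega'$. Since $\xi(0)=0$, it has the form $\xi=\sum_jx_j\xi_j$.

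We first choose admissible data. With $H=\C$ and $\max_j\|\delta_j\|<\rho$, the restrictions of the maps $\eta$ to
\[
 \cS_2=\{q\in\cS:\ q=q^*,\ q\text{ has no terms of degree less than }2\}
\]
form a convex cone, as one sees by taking direct sums in $K$. This cone is the whole dual of $\cS_2$. For otherwise some nonzero $q\in\cS_2$ has $\eta(q)\ge0$ for all such data. Taking $\delta=X\in\Omega'$ and $\beta_j=X_jy$ gives $\langle q(X)y,y\rangle\ge0$, contrary to hypothesis.

Start with the data $K'=\C^g$, $\beta_j'=e_j$, $\delta'=0$. By the previous paragraph, a direct summand can be added that cancels $\eta'$ on $\cS_2$. This gives admissible data $(\beta,\delta)$ with $H=\C$ and $\max_j\|\delta_j\|<\rho$.

Fix $Z\in\Omega'[n]$ and $v\in\C^d\otimes\C^n$. Let $H_v\subseteq\C^n$ be the span of the $\kappa$ components of $y=(I-\sum A_j\otimes Z_j)^{-1}bv$. For $h\perp H_v$ and small real $t$, the tuple
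\[
 X_t=\begin{pmatrix}Z&t\,h\beta^*\\ t\,\beta h^*&\delta\end{pmatrix}
\]
lies in $\Omega'$, and $(X_t,V)$ is a $\Gamma$-pair by Lemma~\ref{l:pairs}. Since $h^*$ annihilates the components of $y$, we have $(I-\sum A_j\otimes X_{t,j})Vy=Vbv$. Hence $f(X_t)Vv=Vf(Z)v$. By \eqref{e:defect},
\[
 \xi(X_t)Vv=V\xi(Z)v .
\]
Differentiate at $t=0$, and take the component along $e_j\in K'$. As $\delta'=0$, the result is $(I\otimes h^*)\,\xi_j(Z)v=0$.

Thus $\xi_j(Z)v\in\cH\otimes H_v$. So the smallest subspace $\cH'\subseteq\cH$ with $\xi_j(Z)v\in\cH'\otimes\C^n$ has dimension at most $\kappa$. For a direct sum $(Z\oplus Z',v\oplus v')$, this subspace is the sum of the subspaces of the two summands. Therefore a single subspace $\cH_j$, of dimension at most $\kappa$, serves for all $Z$ and $v$.

It follows that $\xi(Z)$ has range in $\cH_0\otimes\C^n$, where $\cH_0=\sum_j\cH_j$. The identities $P\xi=\Lambda$ and $f=\lambda+\Lambda^*\xi$ survive when $P$ and $\Lambda$ are compressed to $\cH_0$, and $\dim\cH_0\le g\kappa$. \qed

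\section{Decidability}\label{s:undecidable}

This section proves Theorem~\ref{t:undecidable}. The negative statements rest on a way of encoding arbitrary relations in $\Gamma$.

Use variables $a_1,\dots,a_k$ and $x$. Given a finite set $\cR\subseteq\C\langle a\rangle$, let $\Gamma_\cR$ be a tuple for which $\cS$ is spanned by $1$, the variables, the $a_i^2$, and the polynomials $m^*m$, where $m$ runs over
\[
 a_ix-xa_i\quad(1\le i\le k)\qquad\text{and}\qquad\varrho(a)\,x\quad(\varrho\in\cR).
\]

\begin{proposition}\label{p:encode}
For hermitian $q\in\C\langle a\rangle$, the polynomial $x\,q(a)\,x$ is $\Gamma_\cR$-convex if and only if $q(\alpha)\succeq0$ for every hermitian matrix tuple $\alpha$ at which all elements of $\cR$ vanish.
\end{proposition}

\begin{proof}
The conditions imposed by the $a_i^2$ say that the range of $V$ reduces $A$. So we may write
\[
 A_i=\begin{pmatrix}A_i'&0\\0&\alpha_i\end{pmatrix},\qquad X=\begin{pmatrix}X'&\beta^*\\ \beta&\delta\end{pmatrix}.
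\]
Each $m$ is affine in $x$, so $V^*m(A,X)V=m(A',X')$. The condition imposed by $m^*m$ therefore says that the lower left block of $m(A,X)$ vanishes. Thus the $\Gamma_\cR$-pairs are described by
\[
 \alpha_i\beta=\beta A_i',\qquad\varrho(\alpha)\beta=0\quad(\varrho\in\cR).
\]
For $p=xqx$ we have $V^*p(A,X)V-p(A',X')=\beta^*q(\alpha)\beta$. The range of $\beta$ reduces $\alpha$, and the restriction of $\alpha$ to it satisfies the relations. This gives one implication. For the other, take $A'=\alpha$ and $\beta=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undecidable}]
(i) If $\Gamma$ is indefinite, then \eqref{e:sos} is a semidefinite feasibility problem. If $\Gamma$ is factor closed, then Subsection~\ref{s:polyproof} shows that $\Gamma$-convexity of $p$ is equivalent to the conclusion of Lemma~\ref{l:hess}. In testing that conclusion, $H$ can be replaced by the span of the components of the $h_r$ with $|r|\le\nu$. Then $\delta$ can be compressed to the span of the spaces $u(\delta)\beta_jH$ with $|u|\le D$, which does not change $\eta$ in degrees at most $D$. So only spaces of computably bounded dimension are needed. In both cases, Tarski's decision procedure for the real field applies.

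(ii) By a theorem of Slobodsko\u\i\ \cite{Sl} (see \cite[Section~2]{BW}), there is a finitely presented group $\mathcal F$ for which no algorithm decides whether a given word is trivial in every finite quotient of $\mathcal F$. Represent its generators by $u_j=a_{2j-1}+ia_{2j}$ and their inverses by $u_j^*$. Let $\cR$ consist of the polynomials $u_j^*u_j-1$ and $w(u,u^*)-1$, where $w$ runs over the relators. The matrix zeros of $\cR$ are the finite-dimensional unitary representations of $\mathcal F$.

Given a word $w$, put $q=-(1-w)^*(1-w)$. By Proposition~\ref{p:encode}, $xqx$ is $\Gamma_\cR$-convex exactly when $w$ is trivial in all these representations. Finitely generated linear groups are residually finite, by Malcev's theorem, and finite groups have faithful unitary representations. So this happens exactly when $w$ is trivial in every finite quotient.

(iii) Take $k=2$, $\cR=\{a_1a_2-a_2a_1\}$, and
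\[
 q=a_1^2a_2^2a_1^2+a_2^2a_1^2a_2^2-3a_1a_2^2a_1+1 .
\]
On commuting variables this is Motzkin's polynomial, which is nonnegative on $\R^2$ and is not a sum of squares of polynomials. By Proposition~\ref{p:encode}, $p=xqx$ is $\Gamma_\cR$-convex.

Suppose $p=\lambda+\Lambda^*\Lambda$, with concomitants $\lambda$ and $\Lambda=(\Lambda_j)_j$. For $t\in\R^2$, the tuple $A=(t_1I_2,t_2I_2)$, $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and the isometry $V=e_1$ form a $\Gamma_\cR$-pair. Equation \eqref{e:square}, which holds for every $\Gamma$, gives
\[
 q(t)=\sum_j|\Lambda_j(A,X)_{21}|^2 .
\]
This expresses Motzkin's polynomial as a sum of squares of polynomials in $t$, a contradiction.
\end{proof}

\end{document}
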